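\documentclass[prd,aps,secnumarabic]{revtex4}
\usepackage{amsmath}
\def\al{\alpha}
\def\ga{\gamma}
\def\om{\omega}
\def\ti{\times}

\begin{document}
\title{Note on bounds for the hindered $M1$ transition $\psi(2S)\to\ga\,\eta_c(1S)$ \\ including retardation and relativistic corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete order $v^2$ amplitude for a hindered $2S\to1S$ magnetic dipole transition is bounded from above and below in terms of measured masses and two electric dipole matrix elements. The bounds contain no wave function, potential parameter or quark mass. They hold for a class of potentials that includes the Cornell, logarithmic and Richardson forms. At this order, the charmonium data give $\Gamma(\psi(2S)\to\ga\,\eta_c(1S))\leq 0.64\,\Gamma(\psi(1S)\to\ga\,\eta_c(1S))$. We also obtain upper and lower limits for the hindered decays of the $\eta_c(2S)$, $\Upsilon(2S)$ and $\eta_b(2S)$.
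\end{abstract}
\maketitle

\section{Introduction}

Following the CLEO measurement \cite{CLEO} of the charmonium $M1$ branching ratios, Radford and Repko \cite{RR} used completeness to obtain $\Gamma(\psi(2S)\to\ga\,\eta_c(1S))\leq1.20$ keV. The current experimental width is $1.05\pm0.15$ keV \cite{pdg}. Their bound depends on a $1S$ overlap computed in one potential model \cite{sr}. It also identifies the amplitude with the overlap of the radial wave functions, although retardation and the relativistic correction to the magnetic moment enter a hindered amplitude at the same order.

The full order $v^2$ amplitude is known from potential models \cite{Sucher} and from potential nonrelativistic QCD (pNRQCD) \cite{BJV,PS}. Its terms partly cancel, a point stressed in Ref.\,\cite{BKS}, so that calculated widths vary greatly with the wave functions. The pNRQCD evaluations of hindered widths are confined to bottomonium and give only their order of magnitude. Lattice results exist for $\Upsilon(2S)\to\ga\,\eta_b(1S)$ \cite{Hughes} and $\eta_c(2S)\to\ga\,\psi(1S)$ \cite{BKS}, with errors of about 35\%, and hadronic loops have been proposed as the reason the $\psi(2S)$ width is small \cite{LZ}.

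In this note, we bound the full amplitude without choosing a potential. The result is Eq.\,(\ref{main}). It follows from showing that the $3P$ and higher states contribute with a definite sign to two sums of products of $E1$ amplitudes. Dipole sum rules were used to bound $E1$ widths by Jackson \cite{Jackson}, and the node-counting arguments are in the tradition of Martin and collaborators \cite{BGM,GM}. We have not found the inequalities below for the $2S$--$1S$ matrix elements of $p^2$ and $r^2$ in earlier work.

\section{M1 transitions}

\subsection{The amplitude}

Let $H=p^2/m+V(r)$ be the spin-independent Hamiltonian. Denote its two lowest $S$-wave levels by $S_1,S_2$ and its two lowest $P$-wave levels by $P_1,P_2$. The corresponding reduced radial functions $u_1,u_2,w_1,w_2$ are normalized and positive near the origin. We use the spacings
\begin{equation}
E=S_2-S_1\,,\qquad \epsilon_n=P_n-S_1\,,\qquad y_n=P_n-\tfrac12(S_1+S_2)\,,\qquad a=S_2-P_1\,,\qquad b=P_2-S_2\,,
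\end{equation}
and the matrix elements
\begin{equation}
\rho=-\int_0^\infty\! dr\,r^2u_1u_2\,,\qquad Q=\frac{4}{m^2}\langle 2S|p^2|1S\rangle\,,\qquad
D_1=\int_0^\infty\! dr\,r\,w_1u_1\,,\qquad D_2=-\int_0^\infty\! dr\,r\,w_1u_2\,.
\end{equation}
Here $D_1$ and $D_2$ are the $E1$ amplitudes for $1P\to1S$ and $2S\to1P$.

To order $v^2$ in the amplitude, the hindered widths are given by Eqs.\,(12) and (13) of Ref.\,\cite{PS}, which come from Ref.\,\cite{BJV}. With the recoil factor retained as in Ref.\,\cite{RR}, they read
\begin{eqnarray}
\Gamma(2^3S_1\to\ga\,1^1S_0)&=&\frac43\frac{\al e_q^2}{m^2}\,\om^3\,(h-B)^2\frac{E_f}{M_i}\,,\label{wid1}\\
\Gamma(2^1S_0\to\ga\,1^3S_1)&=&4\,\frac{\al e_q^2}{m^2}\,\om^3\,(h+B)^2\frac{E_f}{M_i}\,,\label{wid2}
\end{eqnarray}
where $\om$ is the photon energy, $E_f$ and $M_i$ are the final energy and initial mass, and
\begin{equation}\label{B}
h=\frac{\langle 2S|V_{\rm hf}|1S\rangle}{E}\,,\qquad B=\frac{5Q-\om^2\rho}{24}\,.
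\end{equation}
The triplet-singlet potential difference $V_{\rm hf}$ is a contact term at this order. Its matrix elements therefore factorize, and
\begin{equation}\label{h}
h=\frac{\sqrt{\Delta_1\Delta_2}}{E}\,,
\end{equation}
where $\Delta_n$ is the $nS$ hyperfine splitting. The dipole approximation keeps only $h$. Our task is to bound $B$.

We assume that $V$ is not constant, has three continuous derivatives for $r>0$, and satisfies
\begin{equation}\label{class}
0\leq -rV''\leq 2V'\,,\qquad 0\leq rV'''\leq-3V''\,.
\end{equation}
The left-hand inequalities are equalities for a linear potential and the right-hand ones for a Coulomb potential. Equivalently, $V'$ is positive, decreasing and convex, and $U=rV$ has $U''\geq0\geq U'''$. (Monotonicity is always meant in the weak sense.) The conditions are satisfied by any positive superposition of $\ln r$, of $r^\nu/\nu$ with $-1\leq\nu\leq1$, and of $(e^{-\mu r}-1)/r$. This covers the Cornell, Martin and Richardson potentials. We also need two conditions on the masses,
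\begin{equation}\label{cond}
0\leq a\leq b\,,\qquad \om^2\leq5\left(\tfrac14E^2+y_1y_2\right)\,,
\end{equation}
both of which hold in charmonium and bottomonium.

In the derivation we set $m=1$. All integrals run over $0<r<\infty$, and $H_\ell=-d^2/dr^2+\ell(\ell+1)/r^2+V$. We say that a function has the pattern $(+,-,+)$ if it is successively $\geq0$, $\leq0$ and $\geq0$ on three intervals, any of which may be empty. Other patterns are defined in the same way. Suppose $F$ vanishes at $0$ and $\infty$. Then $F\geq0$ if $F'$ has the pattern $(+,-)$, and $F$ has the pattern $(+,-)$ if $F'$ has the pattern $(+,-,+)$. We use these two facts repeatedly.

\subsection{The $S$-wave functions}

Write $u_i=rR_i$ and $\sigma=-R_1'/R_1$, so that
\begin{equation}\label{ric}
\sigma^2-\sigma'-\frac{2\sigma}{r}=V-S_1\,.
\end{equation}
Since $(r^2R_1')'=r^2(V-S_1)R_1$ and $V$ is strictly increasing, $\sigma>0$.

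We first check the boundary behavior. By Eq.\,(\ref{class}), $r^2V'$ has a limit $Z\geq0$ at the origin, where $rV\to-Z$ and $\sigma\to Z/2$. Equation (\ref{ric}) and its derivatives then give $r\sigma'\to0$, $r^2\sigma''\to0$ and $\sigma'''=O(r^{-3})$. At infinity $V$ grows at most linearly. The wave functions fall off at least exponentially there, while their logarithmic derivatives and the derivatives of $\sigma$ grow at most like powers. These estimates remove all the boundary terms below.

Multiplying Eq.\,(\ref{ric}) by $r$ and differentiating two and three times gives
\begin{eqnarray}
-(r^4R_1^2\sigma'')'+r^4R_1^2\left(\frac{4\sigma}{r}+2\sigma'\right)\sigma'&=&r^3R_1^2\,U''\,,\label{s1}\\
-(r^5R_1^2\sigma''')'+6r^4R_1^2(r\sigma)'\,\sigma''&=&r^4R_1^2\,(U'''-6\sigma'^2)\,.\label{s2}
\end{eqnarray}
Multiply Eq.\,(\ref{s1}) by $F=\min(\sigma',0)$ and integrate by parts. The result is
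\begin{equation}
\int dr\,r^4R_1^2\left\{\left[F'+\left(\frac3r-2\sigma\right)F\right]^2+\frac{2\sigma}{r}F^2\right\}=\int dr\,r^3R_1^2\,U''F\leq0\,,
\end{equation}
so $F=0$ and $\sigma'\geq0$. This much is a lemma of Ref.\,\cite{BGM}. Now $(r\sigma)'>0$, and the right side of Eq.\,(\ref{s2}) is $\leq0$. Multiplying that equation by $\max(\sigma'',0)$ and integrating shows in the same way that $\sigma''\leq0$. Hence,
\begin{equation}\label{sig}
\sigma>0\,,\qquad \sigma'\geq0\,,\qquad\sigma''\leq0\,,\qquad(\sigma/r)'\leq0\,,
\end{equation}
the last inequality being a consequence of the first and third.

Next, let $f=u_2/u_1$ and $G(r)=\int_0^rdr'\,u_1u_2$. The function $u_2$ has one node, so $G>0$. The radial equations give
\begin{equation}\label{f}
u_1^2f'=-EG<0\,,\qquad f''=2\left(\sigma-\frac1r\right)f'-Ef\,.
\end{equation}
Integrating by parts, and using $\langle2S|p^2|1S\rangle=-\langle2S|V|1S\rangle$, we have
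\begin{equation}\label{rhoQ}
\rho=2\int dr\,rG>0\,,\qquad Q=4\int dr\,V'G\,.
\end{equation}
The function $\Omega=u_1^2(f'^2-ff'')$ vanishes at both ends, and Eq.\,(\ref{f}) implies
\begin{equation}
\Omega'=-2\left(\sigma'+\frac1{r^2}\right)u_1^2ff'\,.
\end{equation}
This has the sign of $f$, whose pattern is $(+,-)$. Thus $\Omega\geq0$, which means that $q=-f/f'$ is decreasing.

\subsection{Lower bounds on $Q$ and $\rho$}

Direct differentiation gives
\begin{equation}\label{comm}
(H_1-S_i)\,ru_i=-2rR_i'\,,\qquad (H_1-S_i)^2\,ru_i=2V'u_i\,.
\end{equation}
To remove the $1P$ and $2P$ components of $ru_i$, define
\begin{equation}
\varphi_i=(H_1-P_2)\,ru_i\,,\qquad \chi_i=(H_1-P_1)\varphi_i\,.
\end{equation}
Using Eq.\,(\ref{comm}) and $rR_2'=f'u_1-\sigma u_2$, we find
\begin{eqnarray}
\chi_1&=&\left[2V'-2(\epsilon_1+\epsilon_2)\sigma+\epsilon_1\epsilon_2r\right]u_1\,,\label{chi1}\\
\chi_2&=&-f'u_1\left[\beta q-2(b-a)\right]\,,\qquad \beta=2V'-2(b-a)\sigma-abr\,.\label{chi2}
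\end{eqnarray}
Both functions have the pattern $(+,-,+)$. For $\chi_1$, the bracket is convex because $V'$ is convex and $\sigma$ is concave. For $\chi_2$, both $\beta$ and $q$ are decreasing. Their product decreases while both are positive, is $\leq0$ on an intermediate interval, and increases once both are negative. Subtracting the constant $2(b-a)\geq0$ leaves the stated pattern.

Now introduce the variable $t=w_2/w_1$. It obeys $(w_1^2t')'=-(P_2-P_1)w_1w_2$, so $t'<0$. We claim that $z_i=ru_i/w_1$ is a convex function of $t$.

To see this, let $W_i=w_1^2(\varphi_i/w_1)'$. This vanishes at both ends and satisfies $W_i'=-w_1\chi_i$, so it has the pattern $(-,+)$. The function
\begin{equation}
\Theta_i=w_1t'\varphi_i-(P_2-P_1)\left[w_2(ru_i)'-w_2'\,ru_i\right]
\end{equation}
also vanishes at both ends. The derivative of the square bracket is $-w_2\varphi_i$, and it follows that $\Theta_i'=t'W_i$. This has the pattern $(+,-)$, so $\Theta_i\geq0$. On the other hand, in terms of $t$ the definition of $\varphi_i$ reads
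\begin{equation}
\frac{\varphi_i}{w_1}=-t'^2\frac{d^2z_i}{dt^2}+(P_2-P_1)\left(t\frac{dz_i}{dt}-z_i\right)\,.
\end{equation}
Substitution gives $\Theta_i=-w_1^2\,t'^3\,d^2z_i/dt^2$, and the claim follows.

Convexity has the following consequence, familiar from the theory of Chebyshev systems \cite{KS}. If $\chi$ has the pattern $(+,-,+)$ and is orthogonal to $w_1$ and $w_2$, then
\begin{equation}\label{pos}
\int dr\,\chi\,ru_2\geq0\,.
\end{equation}
Indeed, let $r_1<r_2$ be the points at which $\chi$ changes sign, and let $c_1+c_2t$ be the chord of $z_2(t)$ through the corresponding values of $t$. Then $ru_2-c_1w_1-c_2w_2$ has the same sign as $\chi$ everywhere, which proves Eq.\,(\ref{pos}). If $\chi$ has fewer than two sign changes, some nonzero combination of $w_1$ and $w_2$ has the same sign as $\chi$, and orthogonality forces $\chi=0$.

We apply Eq.\,(\ref{pos}) to two functions. The first is $\chi_1$. The second is
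\begin{equation}
\tilde\chi=\varphi_1+(P_2-P_1)D_1w_1\,.
\end{equation}
Both are orthogonal to $w_1$ and $w_2$. Since $W_1$ has the pattern $(-,+)$, the ratio $\tilde\chi/w_1$ first decreases and then increases, so $\tilde\chi$ also has the pattern $(+,-,+)$.

The two integrals can be expressed through the moments $M_k=\int dr\,ru_2\,[H_1-\frac12(S_1+S_2)]^k\,ru_1$, with $M_0=-\rho$. From Eq.\,(\ref{comm}) and $2u_2u_1'=(u_1u_2)'+EG$,
\begin{equation}
M_1+\tfrac12EM_0=-2\int dr\,ru_2u_1'=-\tfrac12E\rho\,,\qquad M_2-\tfrac14E^2M_0=4\int dr\,r^2R_1'R_2'=Q\,.
\end{equation}
Hence $M_1=0$ and $M_2=Q-\frac14E^2\rho$, and we arrive at
\begin{eqnarray}
\int dr\,\chi_1\,ru_2&=&Q-\left(\tfrac14E^2+y_1y_2\right)\rho\;\geq\;0\,,\label{lowQ}\\
\int dr\,\tilde\chi\,ru_2&=&y_2\rho-(y_2-y_1)D_1D_2\;\geq\;0\,.\label{lowrho}
\end{eqnarray}
When expanded in $P$-wave states, these two integrals receive contributions only from $3P$ and above. Dropping those states from the dipole sums therefore gives a lower bound in each case.

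\subsection{Upper bounds on $Q$ and $\rho$}

Consider $g=\sqrt E\,G/u_1=-u_1f'/\sqrt E$, the Darboux transform of $u_2$. By Eq.\,(\ref{f}), it is positive and normalized, and it satisfies $(H_1+2\sigma')g=S_2g$. Comparing $w_1$ with $g$ and with $ru_1$, and writing $\eta=w_1/(ru_1)$, we find
\begin{equation}
\left[w_1^2\left(\frac{g}{w_1}\right)'\right]'=(2\sigma'-a)\,gw_1\,,\qquad
\left[r^2u_1^2\,\eta'\right]'=\left(\frac{2\sigma}{r}-\epsilon_1\right)ru_1w_1\,.
\end{equation}
By Eq.\,(\ref{sig}), both right sides have the pattern $(+,-)$. Hence $g/w_1$ and $\eta$ are increasing.

We now use Chebyshev's inequality, which says that an increasing and a decreasing function have covariance $\leq0$ for any positive weight. Take the weight $ru_1w_1$ and the functions $g/w_1$ and $V'/r$. Equations (\ref{rhoQ}) and (\ref{comm}) give
\begin{equation}\label{upQ}
\frac{Q}{\rho}=\frac{2\int dr\,V'u_1g}{\int dr\,ru_1g}\leq\frac{2\int dr\,V'u_1w_1}{\int dr\,ru_1w_1}=\epsilon_1^2\,.
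\end{equation}
Next take the weight $w_1^2$ and the functions $g/w_1$ and $1/\eta$. With $c=\int dr\,gw_1\leq1$,
\begin{equation}\label{c}
\rho=\frac{2}{\sqrt E}\int dr\,g\,ru_1\leq\frac{2cD_1}{\sqrt E}\,,\qquad
D_2=\int dr\,(r^2\eta)'\,G\geq2\int dr\,r\eta\,G=\frac{2c}{\sqrt E}\,.
\end{equation}
Together these give $\rho\leq D_1D_2$.

Collecting Eqs.\,(\ref{lowQ})--(\ref{c}), we have
\begin{equation}\label{ineq}
\tfrac14E^2+y_1y_2\;\leq\;\frac{Q}{\rho}\;\leq\;\epsilon_1^2\,,\qquad\qquad
1-\frac{y_1}{y_2}\;\leq\;\frac{\rho}{D_1D_2}\;\leq\;1\,.
\end{equation}
The quark mass cancels in both ratios. Inserting Eq.\,(\ref{ineq}) into Eq.\,(\ref{B}) and using Eq.\,(\ref{cond}) gives $B_-\leq B\leq B_+$, or explicitly
\begin{equation}\label{main}
\frac{D_1D_2}{24}\left(1-\frac{y_1}{y_2}\right)\left(\tfrac54E^2+5y_1y_2-\om^2\right)\;\leq\;B\;\leq\;\frac{D_1D_2}{24}\left(5\epsilon_1^2-\om^2\right)\,.
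\end{equation}
In particular $B\geq0$. The spin-independent terms always have the opposite sign to hyperfine mixing in Eq.\,(\ref{wid1}) and the same sign in Eq.\,(\ref{wid2}). For $y_1\geq0$, $B_-$ increases with $P_2$, so a lower estimate of the $2P$ mass is sufficient.

Exact cases show how restrictive Eq.\,(\ref{ineq}) is. For a power law $r^\nu$, the off-diagonal virial theorem gives $Q/\rho=E^2/(2+\nu)$. The Coulomb potential thus attains the upper limit on $Q/\rho$. The linear potential has $S_1,S_2,P_1,P_2=2.338,\,4.088,\,3.361,\,4.884$ in scaled units, and the first inequality reads $0.331\leq\frac13\leq0.342$ in units of $E^2$. For the oscillator, which lies outside the class, $y_1=0$ and all four limits are equalities.

If $D_1$ has not been measured, it can be eliminated with the standard dipole sum rules \cite{Jackson}
\begin{equation}
\int dr\,ru_1(H_1-S_1)ru_1=3\,,\qquad \int dr\,rw_1(H_0-P_1)rw_1=-1\,.
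\end{equation}
Discarding positive terms and restoring $m$ gives $1/m+aD_2^2\leq\epsilon_1D_1^2\leq3/m$. Combined with Eq.\,(\ref{c}), this yields
\begin{equation}\label{noD1}
D_1^2\geq\frac{3a}{2\epsilon_1}D_2^2\,,\qquad \rho\leq\frac1m\sqrt{\frac{12}{E\epsilon_1}}\,.
\end{equation}
The first of these can be used in $B_-$, and the second can replace $D_1D_2$ in $B_+$.

\subsection{Comparison with the data}

To the order considered, the levels are the spin-averaged masses, and $D_1$ and $D_2$ follow from
\begin{equation}
\Gamma(^3P_J\to\ga\,1^3S_1)=\frac49\al e_q^2\om^3D_1^2\frac{E_f}{M_i}\,,\qquad
\Gamma(2^3S_1\to\ga\,^3P_J)=\frac{4(2J+1)}{27}\al e_q^2\om^3D_2^2\frac{E_f}{M_i}\,.
\end{equation}
For $J=0,1,2$, the data \cite{pdg} give the following values.
\begin{itemize}
\item The $\chi_{cJ}$ widths of 151, 288 and 386 keV give $D_1=2.03,\,1.95,\,1.96\;{\rm GeV}^{-1}$.
\item The $\psi(2S)$ widths of 28.6, 28.6 and 27.4 keV give $D_2=1.89,\,2.04,\,2.38\;{\rm GeV}^{-1}$.
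\item The $\Upsilon(2S)$ widths of 1.22, 2.21 and 2.29 keV give $D_2=1.55,\,1.69,\,1.69\;{\rm GeV}^{-1}$.
\end{itemize}
We average these with weights $2J+1$. For bottomonium, we use Eq.\,(\ref{noD1}) and $m_b=4.8$ GeV. The charmonium $2P$ center of gravity is not well established, and we take 3.90 GeV. The inputs and the resulting limits on $B$ are listed in Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{lcccccccccccc}
\hline\hline
 & $S_1$ & $S_2$ & $P_1$ & $P_2$ & $\Delta_1$ & $\Delta_2$ & $\om$ & $D_1$ & $D_2$ & $h$ & $B_-$ & $B_+$\\ \hline
$c\bar c$ & 3068.7 & 3674.0 & 3525.3 & 3900 & 112.8 & 48.4 & 635 & 1.965 & 2.213 & 0.122 & 0.059 & 0.116\\
$b\bar b$ & 9445.0 & 10017.3 & 9899.9 & 10260.2 & 61.7 & 24.4 & 605 & $\geq1.04$ & 1.672 & 0.068 & 0.024 & 0.039\\
\hline\hline
\end{tabular}
\caption{Inputs and limits for $2^3S_1\to\ga\,1^1S_0$. Energies are in MeV and $D_1,D_2$ are in ${\rm GeV}^{-1}$.}\label{tab}
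\end{table}

For charmonium, Eq.\,(\ref{main}) gives $0.006\leq h-B\leq0.063$. The allowed width is Eq.\,(\ref{wid1}) with $h-B$ replaced by 1 at leading order. Dividing by it removes the quark mass and leaves a kinematic factor of 162, so that
\begin{equation}\label{ratio}
\frac{\Gamma(\psi(2S)\to\ga\,\eta_c(1S))}{\Gamma(\psi(1S)\to\ga\,\eta_c(1S))}\leq162\,(h-B_-)^2=0.64\,.
\end{equation}
The experimental errors on the inputs affect this limit by about $\pm0.04$, and changing $P_2$ by $\mp30$ MeV changes it by $\pm0.09$.

With the allowed width of 1.84 keV used in Ref.\,\cite{RR}, the limit is 1.2 keV. The measured allowed width is still under discussion \cite{SV}. Taking instead the lattice value of 2.22 keV \cite{HPQCD} gives
\begin{equation}
\Gamma(\psi(2S)\to\ga\,\eta_c(1S))\leq1.4\;{\rm keV}\,,
\end{equation}
which the experimental value satisfies.

The same inputs, with the appropriate photon energies, bound three other widths from both sides:
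\begin{eqnarray}
22\;{\rm keV}\;\leq&\Gamma(\eta_c(2S)\to\ga\,\psi(1S))&\leq\;39\;{\rm keV}\,,\\
8\;{\rm eV}\;\leq&\Gamma(\Upsilon(2S)\to\ga\,\eta_b(1S))&\leq\;19\;{\rm eV}\,,\\
0.18\;{\rm keV}\;\leq&\Gamma(\eta_b(2S)\to\ga\,\Upsilon(1S))&\leq\;0.24\;{\rm keV}\,.
\end{eqnarray}
The first is normalized to the lattice allowed width. The direct lattice result, $15.7\pm5.7$ keV \cite{BKS}, lies about one standard deviation below it. In the second, the error on the $\eta_b(2S)$ mass makes the upper limit uncertain by 5 eV. The Belle branching ratio \cite{Belle} corresponds to $20\pm4$ eV and the lattice result \cite{Hughes} to $17\pm6$ eV, both at the upper end of the range.

The inequalities (\ref{ineq}) and (\ref{main}) are exact statements about the Schr\"odinger equation, but the limits on the widths rest on three further points.

First, Eqs.\,(\ref{wid1}) and (\ref{wid2}) were derived in the weak-coupling form of pNRQCD, and we have assumed that they apply to the $2S$ states.

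Second, $h$, $B$ and the extracted $D_i$ have corrections of relative order $v^2$ and $\al_S$ that we have not bounded. These are magnified in $h-B$. A 30\% change in $B_-$ would move the limit in Eq.\,(\ref{ratio}) by roughly 60\%, so its closeness to the ratio $1.20/1.84=0.65$ of Ref.\,\cite{RR} is accidental.

Third, Eq.\,(\ref{h}) uses a contact interaction. This assumption can be relaxed. For any $V_{\rm hf}\geq0$, the Schwarz inequality gives $h\leq\sqrt{\Delta_1\Delta_2}/E$, and Eq.\,(\ref{ratio}) continues to hold as long as $h\geq0.053$.

\section{Conclusion}

For every potential satisfying Eq.\,(\ref{class}), and masses satisfying Eq.\,(\ref{cond}), the complete order $v^2$ hindered amplitude is confined to an interval fixed by the masses and the $E1$ widths. The resulting limit on $\Gamma(\psi(2S)\to\ga\,\eta_c(1S))$ is numerically similar to that of Ref.\,\cite{RR}. It is not tied to a model, however, and it includes the terms omitted by the dipole approximation. Those terms matter: by Eq.\,(\ref{ineq}), the retardation term $\om^2\rho/24$ alone is at least 0.05, while the overlap calculated in Ref.\,\cite{RR} is 0.040.

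Reference \cite{RR} asked whether the wave functions could be adjusted to make this overlap large enough. At order $v^2$ no adjustment is needed. The hyperfine splittings fix the overlap at 0.12, which by itself would give several times the observed width, and Eq.\,(\ref{main}) shows that about half of it or more is cancelled. The same terms must add in $\eta_c(2S)\to\ga\,\psi(1S)$, so a measurement of that decay would test the cancellation directly.

\end{document}
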